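\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Prob}[1]{\Pr\left[#1\right]}
\newcommand{\CM}{Cohen--Macaulay}

\title{There Are About $d\,2^{d/2}$ Cohen--Macaulay\\ Monomial Curves of Degree $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Every set $A\subseteq\{0,1,\dots,d\}$ that contains $0$ and $d$ defines, over any field $K$, a two-dimensional graded ring
\[
R_A:=K[\,s^{d-x}t^x : x\in A\,].
\]
When $\gcd A=1$, this is the homogeneous coordinate ring of a curve of degree $d$ in $\mathbb P^{|A|-1}$, called a projective monomial curve. Macaulay \cite{Macaulay} found that $R_{\{0,1,3,4\}}$ is not what we now call a \CM\ ring, and the problem of recognizing the \CM\ rings of this kind goes back to Gr\"obner \cite{Groebner}. Many criteria are known; see \cite{GSW,CN,HS,HT}. In this article we determine how many curves satisfy them.

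\begin{definition}
The set $A$ is \emph{\CM} if the ring $R_A$ is. We write $N(d)$ for the number of \CM\ sets $A$ with $\{0,d\}\subseteq A\subseteq\{0,\dots,d\}$ and $\gcd A=1$.
\end{definition}

\noindent Reid and Roberts \cite{RR05,RR07} studied this counting problem. They proved that $N(d)$ grows exponentially, but more slowly than the number of all monomial curves of degree $d$, which is asymptotic to $2^{d-1}$. As far as we know, the exponential growth rate of $N(d)$ has remained undetermined. Our main theorem gives an asymptotic formula whose relative error is exponentially small.

\begin{theorem}\label{thm.main}
There are constants $\alpha_0,\alpha_1>0$, $\beta_0,\beta_1\in\mathbb R$, and $c>0$ such that for $i\in\{0,1\}$ and $d\equiv i\pmod 2$,
\[
N(d)=(\alpha_i d+\beta_i)\,2^{d/2}+O\big(2^{(1/2-c)d}\big).
\]
\end{theorem}

\noindent To describe the leading constants, let $L$ and $U$ be independent random sets of nonnegative integers. Each contains $0$, and contains every positive integer independently with probability $1/2$. Then
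\begin{equation}\label{eq.alpha}
\alpha_i=\frac14\sum_{\substack{k\in\ZZ\\ k\equiv i\ (\mathrm{mod}\ 2)}}2^{k/2}q_k,
\qquad\text{where}\quad
q_k:=\EE\,2^{-|(L+L)\cap(k-(U+U))|}.
\end{equation}
For instance, $q_k=1$ for $k<0$, while $q_0=1/2$ and $q_1=9/16$. A series for $\beta_i$ appears in equation~\eqref{eq.beta}.

Write $B:=A\setminus\{0,d\}$. The first obstruction to the \CM\ property is an integer $x\notin B$ such that $x$ and $x+d$ both belong to $B+B$. The following examples, both consequences of Lemma~\ref{lem.criterion} below, illustrate its role.

\begin{example}
In Macaulay's example we have $d=4$ and $B=\{1,3\}$. Both $2$ and $6$ belong to $B+B$, but $2\notin B$.
\end{example}

\begin{example}
If $\max B-\min B<d/2$, then no two elements of $B+B$ differ by $d$. If moreover $B+B$ is an interval, then $A$ is \CM.
\end{example}

The second example explains the order of magnitude in Theorem~\ref{thm.main}. An interval of length just under $d/2$ can be placed in about $d/2$ positions, and by a result of Martin and O'Bryant \cite{MO}, a positive proportion of its subsets have the largest possible sumset. This lower bound is the easy direction, and exponentially large families were already constructed in \cite{RR07}. The work lies in the upper bound. Widening the interval by $k/2$ multiplies the number of its subsets by $2^{k/2}$. Typically it also makes the two ends of $B+B$ overlap modulo $d$ in about $k$ places, and each of these places forces an element into $B$. We must show that the loss outweighs the gain, even after allowing for atypical sets that keep the overlap small.

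The proof also describes a typical \CM\ curve. The multiplicities of the curve at its two points $t=0$ and $s=0$ are $a:=\min B$ and $b:=d-\max B$. Each is asymptotically uniform between $0$ and $d/2$, yet their sum stays within a bounded distance of $d/2$ in probability.

\begin{theorem}\label{thm.typical}
Choose $A$ uniformly from the sets counted by $N(d)$. Fix $i\in\{0,1\}$, an integer $k\equiv i\pmod2$, and $0\le\tau\le1/2$. As $d\to\infty$ with $d\equiv i\pmod2$,
\[
\Prob{a+b=\frac{d-k}2\ \text{ and }\ a\le\tau d}\longrightarrow 2\tau\cdot\frac{2^{k/2}q_k}{4\alpha_i}.
\]
\end{theorem}

One can also prescribe the ambient projective space. Let $N(d,n)$ be the number of sets counted by $N(d)$ that have $n+1$ elements, and so define curves in $\mathbb P^n$. All logarithms are to base $2$, and $H(p):=-p\log p-(1-p)\log(1-p)$. The following result is proved in Section~\ref{sec.embedding}.

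\begin{theorem}\label{thm.embedding}
Let $\varphi=(1+\sqrt5)/2$ and $0<\rho<1$. If $d\to\infty$ and $n/d\to\rho$, then
\[
\frac{\log N(d,n)}d\longrightarrow\psi(\rho):=
\begin{cases}
\tfrac12H(2\rho),&\text{if }\rho\le 1/(2\varphi),\\
(1-\rho)\log\varphi,&\text{if }\rho\ge 1/(2\varphi).
\end{cases}
\]
\end{theorem}

The nearest analogue of Theorem~\ref{thm.main} is Backelin's theorem \cite{Backelin} that the number of numerical semigroups with Frobenius number $f$ has order $2^{f/2}$. Our division of the upper bound into a structural step and a finer count follows Green's proof of the Cameron--Erd\H os conjecture \cite{GreenCE} and later work on counting sets with small sumset \cite{GM,CCMMS}.

\section{Sumsets and the \CM\ property}

In this section we reduce the problem to one about sumsets. Intervals are intervals of integers, and $hA$ denotes the set of sums of $h$ elements of $A$, with $0A=\{0\}$. We always assume that $\{0,d\}\subseteq A\subseteq[0,d]$ and that $B=A\setminus\{0,d\}$ is nonempty. We impose no condition on $\gcd A$ until Section~\ref{sec.proof}. Put
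\[
a:=\min B,\qquad M:=\max B,\qquad b:=d-M,\qquad k:=d-2a-2b.
\]
We call $k$ the \emph{excess} of $A$. It has the same parity as $d$, and
\[
M-a=\frac{d+k}2,\qquad 2M-d=2a+k.
\]
The reflection $A\mapsto d-A$ preserves the excess and the \CM\ property, and it exchanges $a$ and $b$.

The first assertion of the next lemma is the standard criterion of Goto, Suzuki, and Watanabe \cite{GSW}, written in terms of sumsets. It shows in particular that the field $K$ is irrelevant.

\begin{lemma}\label{lem.criterion}
The set $A$ is \CM\ if and only if, for all integers $h\ge1$ and $x$,
\begin{equation}\label{eq.CM}
x\in(h+1)A\ \text{ and }\ x+d\in(h+1)A\quad\Longrightarrow\quad x\in hA.
\end{equation}
If \eqref{eq.CM} fails for a pair $(h,x)$, then $(h+1)a\le x\le hM-b$. The case $h=1$ of \eqref{eq.CM} is equivalent to
\begin{equation}\label{eq.quadratic}
2B\cap(2B-d)\subseteq B.
\end{equation}
\end{lemma}

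\begin{proof}
The elements $s^d,t^d$ form a homogeneous system of parameters of the domain $R=R_A$. Hence $R$ is \CM\ if and only if they form a regular sequence, that is, if and only if $s^dR\cap t^dR=s^dt^dR$. These ideals are spanned by monomials, and the monomials of $R$ in degree $h$ are the $s^{hd-x}t^x$ with $x\in hA$. A monomial of degree $h+2$ whose exponent of $t$ is $x+d$ lies in $s^dR$, $t^dR$, or $s^dt^dR$ exactly when $x+d\in(h+1)A$, $x\in(h+1)A$, or $x\in hA$, respectively. This gives \eqref{eq.CM}; the condition is automatic in degrees at most $2$.

Suppose that \eqref{eq.CM} fails for $(h,x)$. Since $x\notin hA$, a representation of $x$ as a sum of $h+1$ elements of $A$ cannot use $0$, and such a representation of $x+d$ cannot use $d$. Thus $x\ge(h+1)a$ and $x+d\le(h+1)M$, which is the second assertion.

When $h=1$ these bounds give $0<x<d$, so both representations use only elements of $B$, and \eqref{eq.quadratic} fails. Conversely, $2B\cap(2B-d)\subseteq[2,d-2]$, so the case $h=1$ of \eqref{eq.CM} implies \eqref{eq.quadratic}.
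\end{proof}

When the excess is small and $2B$ has no holes away from its ends, the conditions with $h\ge2$ reduce to a single condition. Here and in the next section we take $d\ge100$ and set $T:=\lfloor d/20\rfloor$. If $a\le b$ and $|k|\le T$, then $a\le(d-k)/4\le b$, and consequently
\begin{equation}\label{eq.room}
b\ge T,\qquad M-2a\ge\frac{d+3k}4\ge3T.
\end{equation}

\begin{lemma}\label{lem.saturated}
Suppose that $a\le b$, that $|k|\le T$, and that $[2a+T,2M-T]\subseteq2B$. Then $A$ is \CM\ if and only if it satisfies \eqref{eq.quadratic} and
\begin{equation}\label{eq.cubic}
3A\cap[0,2a+T]\subseteq2A.
\end{equation}
\end{lemma}

\begin{proof}
Since $(h+1)A\supseteq hA\cup(hA+M)$, induction and \eqref{eq.room} give
\begin{equation}\label{eq.middle}
[2a+T,hM-T]\subseteq hA\qquad(h\ge2).
\end{equation}

Suppose that $A$ is \CM, so that \eqref{eq.quadratic} holds, and let $x\in3A\cap[0,2a+T]$. By \eqref{eq.room},
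\[
2a+T\le x+d\le2M-k+T\le3M-T.
\]
Hence $x+d\in3A$, and \eqref{eq.CM} gives $x\in2A$.

Conversely, suppose that \eqref{eq.quadratic} and \eqref{eq.cubic} hold but that \eqref{eq.CM} fails for $(h,x)$. By Lemma~\ref{lem.criterion} we have $h\ge2$ and $x\le hM-b\le hM-T$. As $x\notin hA$, it follows from \eqref{eq.middle} that $x<2a+T$. By \eqref{eq.cubic}, any three summands in a representation of $x$ can therefore be replaced by two. Thus $x\in hA$, a contradiction.
\end{proof}

\section{Randomly chosen sets with prescribed ends}

Let $C_d(a,b)$ be the number of \CM\ sets with given values of $d$, $a$, and $b$. In this section we evaluate $C_d(a,b)$ when the excess is small. We use the observation of Martin and O'Bryant \cite[Section 2]{MO} that the sumset of a random set is very likely to be full away from its ends, so that only the extreme portions of the set matter. We need it in the following form.

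\begin{lemma}\label{lem.missing}
For every integer $m\ge1$,
\[
\Prob{[m,\infty)\not\subseteq2L}\le8\big(\tfrac34\big)^{m/2}.
\]
If $B$ is chosen uniformly from the sets with minimum $a$ and maximum $M$, then
\[
\Prob{[2a+m,2M-m]\not\subseteq2B}\le16\big(\tfrac34\big)^{m/2}.
\]
\end{lemma}

\begin{proof}
For $y\ge1$, the pairs $\{j,y-j\}$ with $0\le j<y/2$ are disjoint, and each is contained in $L$ with probability at least $1/4$. Hence $\Prob{y\notin2L}\le(3/4)^{y/2}$. The same bound holds for $\Prob{2a+y\notin2B}$ and for $\Prob{2M-y\notin2B}$ when $1\le y\le M-a$. Now sum over $y\ge m$.
\end{proof}

We next transfer the two conditions of Lemma~\ref{lem.saturated} to the infinite random sets $L$ and $U$. For integers $a\ge1$ and $k$, put $\Lambda:=\{0\}\cup(a+L)$, and let $p(a,k)$ be the probability that both of the following hold:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
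\item $a+\big(2L\cap(k-2U)\big)\subseteq L$;
\item $3\Lambda=2\Lambda$.
\end{enumerate}

\begin{lemma}\label{lem.limit}
If $a\ge1$ and $a>k$, then $|p(a,k)-q_k|\le8(3/4)^{a/2}$.
\end{lemma}

\begin{proof}
The set $W=2L\cap(k-2U)$ is contained in $[0,k]$ and depends only on $U$ and $L\cap[0,k]$. The elements of $a+W$ are positive and exceed $k$. Therefore (i) has probability $\EE\,2^{-|W|}=q_k$. If $[a,\infty)\subseteq2L$, then $[3a,\infty)\subseteq2\Lambda$. This implies (ii), because a sum of three nonzero elements of $\Lambda$ is at least $3a$. The result follows from Lemma~\ref{lem.missing}.
\end{proof}

\begin{prop}\label{prop.local}
Uniformly for $a\le b$ and $|k|\le T$,
\[
C_d(a,b)=2^{(d+k)/2-1}\Big(p(a,k)+O\big((\tfrac34)^{d/40}\big)\Big).
\]
\end{prop}

\begin{proof}
There are $2^{M-a-1}=2^{(d+k)/2-1}$ sets $B$ with minimum $a$ and maximum $M$; choose one uniformly. By \eqref{eq.room} we have $2a+T<M-T$, so we may couple $B$ with $L$ and $U$ in such a way that
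\[
B\cap[a,2a+T]=a+(L\cap[0,a+T]),\qquad B\cap[M-T,M]=M-(U\cap[0,T]).
\]
An element of $2B\cap(2B-d)$ has the form $x=2a+y$ with $0\le y\le k$. For such $y$, the statements $x\in2B$, $x+d\in2B$, and $x\in B$ are equivalent to $y\in2L$, $k-y\in2U$, and $a+y\in L$, respectively. Hence \eqref{eq.quadratic} is equivalent to (i).

By Lemma~\ref{lem.missing}, outside an event of probability $O((3/4)^{d/40})$ we have both $[T,\infty)\subseteq2L$ and $[2a+T,2M-T]\subseteq2B$. The sets $A$ and $\Lambda$ agree on $[0,2a+T]$, so the first inclusion makes \eqref{eq.cubic} equivalent to (ii). The second inclusion allows us to apply Lemma~\ref{lem.saturated}. Thus, outside the exceptional event, $A$ is \CM\ exactly when (i) and (ii) hold.
\end{proof}

\section{Sets with moderate excess}

Nothing so far shows that the series \eqref{eq.alpha} converges. The union bound in Lemma~\ref{lem.missing} is too weak for this, because the exceptional sets are weighted by $2^{k/2}$. In this section we use entropy to show that $C_d(a,b)$ decays exponentially in the excess. The constants are chosen for convenience.

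We will reveal a random set one element at a time. The first lemma says that if many positions are likely to be empty simultaneously, then they lose entropy. This loss is separate from the loss caused by positions that are forced to be occupied. We write $\HH$ for Shannon entropy.

\begin{lemma}\label{lem.entropy}
Let $(X_y)_{y\in I}$ be $\{0,1\}$-valued random variables indexed by a finite set with a total order $\prec$. Let $\pi_y$ be the conditional probability that $X_y=1$ given $(X_z)_{z\prec y}$, and put
\[
h_y:=\EE\,H(\pi_y),\qquad f_y:=\Prob{\pi_y=1},\qquad g_y:=1-h_y-f_y.
\]
Then $g_y\ge0$, and for every set $Y\subseteq I$ with $r\ge1$ elements,
\[
\Prob{X_y=0\text{ for all }y\in Y}\le\frac1r\sum_{y\in Y}g_y+\frac{\log(r+1)}r.
\]
\end{lemma}

\begin{proof}
The number $g_y$ is the expectation of the nonnegative random variable $1-H(\pi_y)-\mathbf 1_{\{\pi_y=1\}}$. Write $Y=\{y_1\prec\dots\prec y_r\}$. Let $Z_j$ be the indicator of the event $X_{y_1}=\dots=X_{y_j}=0$, with $Z_0=1$. When $Z_r=1$ we almost surely have $\pi_{y_j}<1$ for every $j$. Therefore
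\[
g_{y_j}\ge\EE\big[Z_r(1-H(\pi_{y_j}))\big]\ge\EE Z_r-\EE\big[Z_{j-1}H(\pi_{y_j})\big].
\]
The variables $Z_1,\dots,Z_{j-1}$ are determined by $(X_z)_{z\prec y_j}$, and so
\[
\EE\big[Z_{j-1}H(\pi_{y_j})\big]=\HH\big(Z_j\mid(X_z)_{z\prec y_j}\big)\le\HH(Z_j\mid Z_1,\dots,Z_{j-1}).
\]
Summing over $j$ gives $\sum_jg_{y_j}\ge r\,\EE Z_r-\HH(Z_1,\dots,Z_r)$. The sequence $(Z_1,\dots,Z_r)$ is nonincreasing, so it takes at most $r+1$ values and has entropy at most $\log(r+1)$.
\end{proof}

\begin{prop}\label{prop.moderate}
Uniformly for $k<d/5$, we have $C_d(a,b)=O\big(2^{d/2-|k|/224}\big)$.
\end{prop}

\begin{proof}
The trivial bound $C_d(a,b)\le2^{(d+k)/2}$ suffices for $k<0$. We may therefore assume that $0\le k<d/5$, and by reflection that $a\le b$. Then $b\ge(d-k)/4>k$, and hence
\begin{equation}\label{eq.separate}
2M-d=M-b<M-k.
\end{equation}
Put $r=64$. There are at most $d^{2r}$ sets $B$ with fewer than $2r$ elements, and we may ignore them.

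Fix the set $P$ of the $r$ smallest elements of $B$ and the set $Q$ of the $r$ largest. Let $\mathcal F$ be the family of all $B$ satisfying \eqref{eq.quadratic} that have these extreme elements, and assume that it is nonempty. Define
\[
u:=\max P,\qquad v:=\min Q,\qquad I:=[u+1,v-1],\qquad w:=v-u-d/2.
\]
Order $I$ by taking the elements of $I\cap[M-k,M]$ first, and then the others in increasing order. Choose $B$ uniformly from $\mathcal F$, let $X_y$ be the indicator of $y\in B$, and adopt the notation of Lemma~\ref{lem.entropy}. By the chain rule,
\begin{equation}\label{eq.chain}
\log|\mathcal F|=\sum_{y\in I}h_y=\frac d2+w-1-\Delta,\qquad\text{where}\quad\Delta:=\sum_{y\in I}(f_y+g_y).
\end{equation}
We bound $\Delta$ from below in two ways.

First let $2u<x<2v-d$. Then $x\in I$, and the sets $x-P$ and $x+d-Q$ are contained in $I$. By \eqref{eq.separate} we have $x<M-k$. The elements of $x-P$ are smaller than $x$, while those of $x+d-Q$ exceed $2a+d-M=M-k$. Thus both sets precede $x$ in our order. If $B$ meets both of them, then $x\in2B\cap(2B-d)$, and \eqref{eq.quadratic} forces $x\in B$; in other words, $\pi_x=1$. Two applications of Lemma~\ref{lem.entropy} now give
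\[
f_x+\frac1r\sum_{y\in x-P}g_y+\frac1r\sum_{y\in x+d-Q}g_y\ge1-\frac{2\log65}{64}>\frac34.
\]
Sum this inequality over $x$, which takes at least $2w-1$ values. A given $y$ can occur in the first sum only if $y<M-k$, and in the second only if $y>M-k$. In either case it occurs for at most $r$ values of $x$. Hence $\Delta\ge\frac34(2w-1)$, and \eqref{eq.chain} gives
\begin{equation}\label{eq.first}
\log|\mathcal F|\le\frac d2-\frac w2.
\end{equation}

Next let $u+a<x<v-b$. The integers $x-a$, $x$, and $x+b$ are distinct elements of $I$. If $x-a$ and $x+b$ belong to $B$, then so does $x$, because $x=(x-a)+a$ and $x+d=(x+b)+M$. Therefore
\[
h_{x-a}+h_x+h_{x+b}\le\HH(X_{x-a},X_x,X_{x+b})\le\log7<3-\tfrac3{16}.
\]
There are at least $w+k/2-1$ such $x$, and each element of $I$ lies in at most three of the triples. Hence $\Delta\ge(w+k/2-1)/16$, and
\begin{equation}\label{eq.second}
\log|\mathcal F|\le\frac d2+\frac{15w}{16}-\frac k{32}.
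\end{equation}
Both lower bounds for $\Delta$ remain valid when the range of $x$ is empty, since $\Delta\ge0$.

Put $\sigma:=(u-a)+(M-v)=k/2-w$. Adding $9/14$ of \eqref{eq.first} to $5/14$ of \eqref{eq.second}, we obtain
\[
\log|\mathcal F|\le\frac d2+\frac{3w}{224}-\frac{5k}{448}=\frac d2-\frac{k+3\sigma}{224}.
\]
At most $(\sigma+1)^{2r}$ pairs $(P,Q)$ have a given value of $\sigma$. Since the series $\sum_{\sigma\ge0}(\sigma+1)^{2r}2^{-3\sigma/224}$ converges, the proposition follows.
\end{proof}

\section{Sets with large excess}\label{sec.large}

When $k\ge d/5$ we can afford to lose factors of $2^{o(d)}$, and so we can use structural tools. We quote the following two results.

\medskip\noindent\emph{Freiman's theorem} \cite{Freiman}. A finite set $E\subseteq\ZZ$ with $|2E|\le3|E|-4$ is contained in an arithmetic progression with at most $|2E|-|E|+1$ terms.

\medskip\noindent\emph{Green's removal lemma} \cite[Theorem 1.5]{GreenReg}. For every $\varepsilon>0$ there is a $\delta>0$ with the following property. If $S_1,S_2,S_3$ are subsets of an abelian group of order $m$, and $x_1+x_2=x_3$ has at most $\delta m^2$ solutions with $x_j\in S_j$, then all these solutions can be destroyed by deleting at most $\varepsilon m$ elements from each $S_j$.

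\medskip
We begin by approximating every set $B$ by a member of a small family. Results of this type are due to Green and Ruzsa \cite{GR}; see also \cite{GM,Campos}. We include a proof of the version that we need. All $o(d)$ estimates in this section are uniform in $B$.

\begin{lemma}\label{lem.container}
To each $B\subseteq[1,d-1]$ one can assign a set $E=E(B)\subseteq[1,d-1]$ with
\[
|B\setminus E|=o(d)\qquad\text{and}\qquad|2E\setminus2B|=o(d),
\]
in such a way that only $2^{o(d)}$ different sets $E$ are used.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1$, take $\delta$ from the removal lemma, and put $\eta=\min(\varepsilon,\delta)$ and $\theta=d^{-1/4}$. By a sample we mean a random subset of $B$ that contains each element independently with probability $\theta$. We assume that $d$ is large in terms of $\eta$.

An integer with at least $\eta^3d$ ordered representations as a sum of two elements of $B$ is missing from the sumset of a sample with probability at most $(1-\theta^2)^{(\eta^3d-1)/2}=o(1/d)$. Hence there is a set $X\subseteq B$ with $|X|\le2\theta d$ such that $2X$ contains every such integer. Call a pair of integers \emph{bad} if its sum is not in $2X$. At most $2\eta^3d^2$ pairs in $B\times B$ are bad.

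Let $\nu_S(y)$ be the number of $z\in S$ for which $(y,z)$ is bad. By Hoeffding's inequality applied to a second sample, there is a set $Y\subseteq B$ with $|Y|\le2\theta d$ such that
\[
|\nu_Y(y)-\theta\nu_B(y)|\le\eta^2\theta d\qquad\text{for all }y\in[1,d-1].
\]
Define
\[
E_1:=\{y\in[1,d-1]:\nu_Y(y)\le2\eta^2\theta d\},\qquad E_2:=\{y\in E_1:\nu_{E_1}(y)\le\eta d\}.
\]
Every $y\in B\setminus E_1$ has $\nu_B(y)>\eta^2d$, so $|B\setminus E_1|\le2\eta d$. Every $y\in E_1$ has $\nu_B(y)\le3\eta^2d$, so $E_1\times B$ contains at most $3\eta^2d^2$ bad pairs. It follows that $|(B\cap E_1)\setminus E_2|\le3\eta d$. Thus $|B\setminus E_2|\le5\eta d$, while $E_2\times E_2$ contains at most $\eta d^2$ bad pairs.

Apply the removal lemma in $\ZZ/2d\ZZ$ to $E_2$, $E_2$, and the complement of $2X$. Let $E$ be the intersection of what remains of the two copies of $E_2$. Then $|B\setminus E|\le9\varepsilon d$ and $|2E\setminus2B|\le|2E\setminus2X|\le2\varepsilon d$. The set $E$ can be chosen as a function of the pair $(X,Y)$, and there are $2^{O(d^{3/4}\log d)}$ such pairs. To finish, let $\varepsilon$ tend to $0$ sufficiently slowly as $d\to\infty$.
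\end{proof}

For a \CM\ set, the overlap of $2E$ with its translate leaves at most about $d/2$ elements of $E$ undecided.

\begin{lemma}\label{lem.budget}
Suppose that $A$ is \CM. Put $E=E(B)$ and $F=2E\cap(2E-d)$. Then $|2E|\le d+|F|$, both $|F\setminus B|$ and $|F\setminus E|$ are $o(d)$, and
\begin{equation}\label{eq.budget}
2|E\setminus F|+|F|\le d+o(d).
\end{equation}
Given $E$ and $B\cap(E\setminus F)$, there are at most $2^{o(d)}$ possibilities for $B$.
\end{lemma}

\begin{proof}
Since $2E\subseteq[2,2d-2]$, each residue class modulo $d$ contains at most two elements of $2E$, and exactly $|F|$ classes contain two. This proves the first inequality. If $x\in F\setminus B$, then by \eqref{eq.quadratic} one of $x$ and $x+d$ lies in $2E\setminus2B$. Hence $|F\setminus B|=o(d)$, and so $|F\setminus E|=o(d)$. Now \eqref{eq.budget} follows from $2|E|-1\le|2E|\le d+|F|$. Finally, $B$ is determined by $E$, by $B\cap(E\setminus F)$, and by the sets $B\setminus E$ and $F\setminus B$, each of which has $o(d)$ elements.
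\end{proof}

These two lemmas already give $N(d)\le2^{d/2+o(d)}$. We now examine the cases in which this estimate is nearly attained.

\begin{prop}\label{prop.large}
There is a constant $c_0>0$ such that the number of \CM\ sets with excess $k\ge d/5$ is $O\big(2^{(1/2-c_0)d}\big)$.
\end{prop}

\begin{proof}
Suppose not. Then, for an infinite sequence of values of $d$, there are a set $E$ and a family $\mathcal B$ of at least $2^{d/2-o(d)}$ sets $B$ such that $E(B)=E$ and $B\cup\{0,d\}$ is \CM\ with excess at least $d/5$. By Lemma~\ref{lem.budget} we must have $|E\setminus F|\ge d/2-o(d)$, and therefore
\[
|F|=o(d),\qquad|E|=d/2+o(d),\qquad|2E|=d+o(d).
\]
Let $J\subseteq[1,d-1]$ be the shortest arithmetic progression containing $E$. Freiman's theorem gives $|J|=d/2+o(d)$. Hence the common difference of $J$ is $1$ or $2$ for large $d$, and $|2J\setminus2E|=o(d)$. Every $B\in\mathcal B$ thus satisfies
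\begin{equation}\label{eq.near}
|B\setminus J|=o(d),\qquad|2J\setminus2B|=o(d).
\end{equation}
These relations are preserved when $B$ and $J$ are both reflected.

\medskip\noindent\emph{Common difference $1$.}
Write $J=[u,v]$. Since $M-a\ge3d/5$ and $v-u=d/2+o(d)$, every $B\in\mathcal B$ has $a\le u-d/21$ or $M\ge v+d/21$ when $d$ is large. By reflection it is enough to count the sets of the first kind, and at the cost of a factor $d$ we may fix $a$.

For $u\le y\le u+d/25$ we have
\[
2u\le a+y+d\le2u+d-\frac d{21}+\frac d{25}\le2v.
\]
By \eqref{eq.near}, all but $o(d)$ of these $y$ satisfy $a+y+d\in2B$. For these, \eqref{eq.quadratic} shows that $y\in B$ implies $y+a\in B$.

Let $Y$ consist of those $y\in[u,u+d/25]$ for which $\lfloor(y-u)/a\rfloor$ is even. Then $Y\subseteq J$ and $|Y|\ge d/50$, and the pairs $\{y,y+a\}$ with $y\in Y$ are disjoint. Delete from $B\cap J$ each $y\in Y$ with $y+a\notin B\cap J$. The resulting set $B'\subseteq J$ differs from $B$ in $o(d)$ elements, and it contains $y+a$ whenever it contains an element $y\in Y$. At most $2^{|J|}(3/4)^{d/50}$ subsets of $J$ have this last property. Therefore $|\mathcal B|\le2^{d/2+o(d)}(3/4)^{d/50}$, a contradiction.

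\medskip\noindent\emph{Common difference $2$.}
Now $2E$ and $2B$ contain all but $o(d)$ of the even integers in $[0,2d]$. If $d$ is even, this contradicts $|F|=o(d)$. So $d$ is odd, and after a reflection we may assume that $J$ consists of even integers.

By \eqref{eq.near}, at most $2^{d/4+o(d)}$ members of $\mathcal B$ are disjoint from $J\cap[d/2,d]$. For any other member, $3B$ contains all but $o(d)$ of the even integers in $[2d,5d/2]$. Hence all but $o(d)$ of the even $x\in[0,d/2]$ satisfy both $x\in2A$ and $x+2d\in3A$. Such an $x$ also satisfies $x+d\in3A$. Applying \eqref{eq.CM} with $h=2$ gives $x+d\in2A$, and applying it with $h=1$ then gives $x\in A$. Thus $B$ contains all but $o(d)$ elements of $J\cap[0,d/2]$, which again leaves at most $2^{d/4+o(d)}$ possibilities. This contradicts the size of $\mathcal B$.
\end{proof}

\begin{remark}
The last step needs more than \eqref{eq.quadratic}. When $d$ is odd, every set $B$ of even integers satisfies that condition vacuously.
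\end{remark}

\section{Proof of Theorems \ref{thm.main} and \ref{thm.typical}}\label{sec.proof}

It remains to sum the estimate of Proposition~\ref{prop.local} over $a$ and $b$. We first check that the resulting series converge. Define
\[
e(a,k):=2^{k/2}\big(p(a,k)-q_k\big).
\]

\begin{lemma}\label{lem.converge}
We have $2^{k/2}q_k=O(2^{-|k|/224})$. Moreover, there is a constant $c_1>0$ such that $e(a,k)=O(2^{-c_1(a+|k|)})$ for all $a\ge1$ and $k\in\ZZ$.
\end{lemma}

\begin{proof}
Fix $a$ and $k$, and let $d\to\infty$ with $d\equiv k\pmod2$ and $b=(d-k)/2-a$. Comparing Propositions~\ref{prop.local} and~\ref{prop.moderate} gives $2^{k/2}p(a,k)=O(2^{-|k|/224})$, with an absolute implied constant. Letting $a\to\infty$ and using Lemma~\ref{lem.limit}, we obtain the first assertion.

It follows that $e(a,k)=O(2^{-|k|/224})$, which proves the second assertion for $a\le5|k|$. For $a>5|k|$, Lemma~\ref{lem.limit} gives
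\[
|e(a,k)|\le8\cdot2^{a/10}\big(\tfrac34\big)^{a/2}\le8\cdot2^{-a/10},
\]
which also suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Call a quantity negligible if it is $O(2^{(1/2-c)d})$ for some absolute constant $c>0$. By Propositions~\ref{prop.moderate} and~\ref{prop.large}, there are $O(d\,2^{d/2})$ \CM\ sets in all, and the number with $|k|>d/100$ is negligible. A \CM\ set with greatest common divisor $g>1$ is a dilate of a \CM\ set with maximum $d/g$, since dilation does not change the isomorphism class of $R_A$. There are therefore $O(d^22^{d/4})$ such sets, and we may disregard the condition $\gcd A=1$.

Apply Proposition~\ref{prop.local} for each $|k|\le d/100$ with $k\equiv d\pmod2$, using reflection when $a>b$. The errors add up to
\[
O\big(d^2\,2^{d/2+d/200}(\tfrac34)^{d/40}\big),
\]
which is negligible because $\log(4/3)>2/5$. Up to a negligible error, then, $N(d)$ equals
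\[
2^{d/2-1}\sum_{\substack{|k|\le d/100\\ k\equiv d\ (\mathrm{mod}\ 2)}}\ \ \sum_{\substack{a,b\ge1\\ a+b=(d-k)/2}}\Big(2^{k/2}q_k+e\big(\min(a,b),k\big)\Big).
\]
The inner sum has $(d-k-2)/2$ terms, and each positive integer less than $(d-k)/4$ occurs exactly twice as $\min(a,b)$. By Lemma~\ref{lem.converge}, the inner sum is
\[
\frac{d-k-2}2\,2^{k/2}q_k+2\sum_{a=1}^\infty e(a,k)+O\big(2^{-c_1d/5}\big).
\]
The same lemma lets us extend the sum of the first two terms to all $k\equiv d\pmod 2$ with negligible error. This proves the theorem, with $\alpha_i$ as in \eqref{eq.alpha} and
\begin{equation}\label{eq.beta}
\beta_i=\sum_{\substack{k\in\ZZ\\ k\equiv i\ (\mathrm{mod}\ 2)}}\bigg(\sum_{a=1}^\infty e(a,k)-\frac{k+2}4\,2^{k/2}q_k\bigg).
\end{equation}
Both series converge absolutely, and $\alpha_i>0$ because every $q_k$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.typical}]
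With $k$ fixed, sum Proposition~\ref{prop.local} over the $\tau d+O(1)$ pairs $(a,b)$ that satisfy $a+b=(d-k)/2$ and $a\le\tau d$, again using reflection. Since $\sum_a|e(a,k)|$ converges, the number of sets in question is
\[
2^{(d+k)/2-1}\big(\tau d\,q_k+O(1)\big).
\]
Dividing by $N(d)\sim\alpha_id\,2^{d/2}$ gives the result.
\end{proof}

\section{Curves with prescribed embedding dimension}\label{sec.embedding}

In this section we prove Theorem~\ref{thm.embedding}. Inequality \eqref{eq.budget} says that each undecided element costs twice as much as each forced one. When $B$ must be large it becomes worthwhile to force some of its elements, and this causes the change of formula at $\rho=1/(2\varphi)$. For $\xi,\zeta\ge0$ put
\[
G(\xi,\zeta):=(\xi+\zeta)\,H\Big(\frac\xi{\xi+\zeta}\Big),
\]
with $G(0,0)=0$. By Stirling's formula, $\binom{(\xi+\zeta)d}{\xi d}=2^{G(\xi,\zeta)d+o(d)}$ uniformly when $\xi d$ and $\zeta d$ are integers in $[0,d]$.

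\begin{lemma}\label{lem.optimize}
Let $0<\rho<1$. The maximum of $G(\xi,\zeta)$ subject to $\xi\le\rho$ and $\xi+2\zeta\le1-\rho$ is $\psi(\rho)$. It is attained at a point with $\xi,\zeta>0$ and $\xi+2\zeta=1-\rho$.
\end{lemma}

\begin{proof}
Put $\lambda=\min(2\rho,1/\varphi)$, so that $\lambda^2\le1-\lambda$. By Gibbs' inequality,
\begin{align*}
G(\xi,\zeta)&\le\xi\log\frac1\lambda+\zeta\log\frac1{1-\lambda}
=\frac{\xi+2\zeta}2\log\frac1{1-\lambda}+\frac\xi2\log\frac{1-\lambda}{\lambda^2}\\
&\le\frac{1-\rho}2\log\frac1{1-\lambda}+\frac\rho2\log\frac{1-\lambda}{\lambda^2}=\psi(\rho).
\end{align*}
If $\rho\le1/(2\varphi)$, equality holds at $(\xi,\zeta)=(\rho,\frac12-\rho)$. If $\rho\ge1/(2\varphi)$, it holds at $\xi=(1-\rho)/\sqrt5$ and $\zeta=\xi/\varphi$, and this point satisfies $\xi\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.embedding}]
For the upper bound, take a set counted by $N(d,n)$ and let $E$ and $F$ be as in Lemma~\ref{lem.budget}. Suppose that $\xi d$ elements of $E\setminus F$ belong to $B$ and that $\zeta d$ do not. Then $n=\xi d+|F|+o(d)$, and together with \eqref{eq.budget} this gives
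\[
\xi\le\rho+o(1),\qquad\xi+2\zeta\le1-\rho+o(1).
\]
There are $2^{o(d)}$ choices for $E$ and $\xi$. By Lemma~\ref{lem.budget}, each choice accounts for at most $2^{G(\xi,\zeta)d+o(d)}$ sets. Lemma~\ref{lem.optimize} and the continuity of $G$ now give $N(d,n)\le2^{\psi(\rho)d+o(d)}$.

For the lower bound, let $(\xi,\zeta)$ be the maximizer from Lemma~\ref{lem.optimize}, and put $M=\lceil(1-\xi-\zeta)d\rceil$. For large $d$ we have $d/2\le M<d$ and $2M-d=(\rho-\xi)d+O(1)$. Put $\ell=\lceil\sqrt d\,\rceil$, and let $W$ consist of $[1,\ell]$, of $[M-\ell+1,M]$, and of the multiples of $\ell$ in $[1,M]$. Then $|W|=O(\sqrt d)$ and $2W=[2,2M]$. Consider any set $B$ with
\[
W\cup[1,2M-d]\subseteq B\subseteq[1,M].
\]
It satisfies \eqref{eq.quadratic}, because $2B\cap(2B-d)=[2,2M-d]$. It also has $hB=[h,hM]$ for every $h\ge2$, so by Lemma~\ref{lem.criterion} the implication \eqref{eq.CM} cannot fail. Thus $A=B\cup\{0,d\}$ is \CM, and $\gcd A=1$ since $1\in A$. To obtain $|A|=n+1$, we choose $\xi d+o(d)$ elements from the $(\xi+\zeta)d+o(d)$ that remain available. This can be done in $2^{\psi(\rho)d+o(d)}$ ways.
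\end{proof}

\section{Conjectures and open problems}

The series \eqref{eq.alpha} converges geometrically, but the rate that we have proved is far too slow for numerical use. We do not know whether the parity of $d$ affects the leading term, that is, whether $\alpha_0\ne\alpha_1$. An explicit and efficient version of Proposition~\ref{prop.moderate} would be the natural way to approach this question.

Theorem~\ref{thm.embedding} does not cover the range $n=o(d)$. A random set of $n$ elements still has a nearly full sumset as long as $n$ is somewhat larger than $\sqrt d$, so we expect intervals of length $d/2$ to determine the count there too.

\begin{conjecture}
Fix $\varepsilon>0$. If $n\ge d^{1/2+\varepsilon}$ and $n=o(d)$, then
\[
N(d,n)=2^{o(n)}\binom{\lfloor d/2\rfloor}{n}.
\]
\end{conjecture}

\noindent For smaller $n$, the conditions \eqref{eq.CM} with $h\ge2$ should become decisive.

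Finally, one can ask for the number of Gorenstein monomial curves of degree $d$, and for the number of \CM\ monomial projections of a Veronese variety of dimension at least two. In the second problem the two ends of an interval are replaced by the boundary of a region, and we do not know which region is optimal even for surfaces.

\end{document}
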